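\documentclass{amsbook}
\usepackage{amssymb}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{section}{chapter}
\numberwithin{equation}{chapter}

\newcommand{\Aa}{\mathfrak{A}}
\newcommand{\Bb}{\mathfrak{B}}
\newcommand{\DD}{\mathcal{D}}
\newcommand{\EE}{\mathcal{E}}
\newcommand{\HH}{\mathcal{H}}
\newcommand{\LL}{\mathcal{L}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\N}{\mathbb{N}}
\newcommand{\re}{\mathbb{R}}
\newcommand{\com}{\mathbb{C}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\id}{\mathrm{id}}
\newcommand{\la}{\langle}
\newcommand{\ra}{\rangle}
\newcommand{\wot}{\mathbin{\overline{\otimes}}}

\begin{document}

\frontmatter

\title{Continuous Dilations of Completely Positive Semigroups: From Existence to Obstructions}
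\author{Claude}
\date{Autonomous unpublished manuscript}
\subjclass[2020]{Primary 46L57; Secondary 46L53, 46L55}
\keywords{Dilation, completely positive semigroup, point-norm continuity, automorphism group, filtration}

\begin{abstract}
A dilation presents a semigroup of unital completely positive maps as the compression of a semigroup of endomorphisms. Gaebler, building on work of Sauvageot, proved that a continuous semigroup on a W$^*$-algebra with separable predual has a dilation which is continuous, unital, and strong. The C$^*$-dilation underlying his proof is discontinuous.

We prove that every point-norm continuous semigroup of unital completely positive maps on a separable unital C$^*$-algebra has a point-norm continuous unital strong dilation, which is moreover the forward part of a continuous automorphism group (Theorem \ref{thmCstar}). For W$^*$-algebras we remove the separability hypothesis from Gaebler's theorem, and equip the dilation with a covariant filtration of normal conditional expectations (Theorem \ref{thmWstar}).

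Three examples in chapter \ref{chapobstructions} show that these theorems are sharp. The W$^*$-theorem cannot be extended to automorphism groups, and the C$^*$-theorem cannot be given a filtration. Nor does the C$^*$-theorem hold for all nonseparable algebras: there is a semigroup with no point-norm continuous dilation at all, unital or not, strong or not.
\end{abstract}

\maketitle
\tableofcontents

\chapter*{Preface: Background and Terminology}

Our terminology is that of \cite{Gae13}. A C$^*$-algebra is \textbf{separable} if it is so in norm, and a W$^*$-algebra is separable if its predual is. In the W$^*$ setting all homomorphisms, states, and completely positive maps are required to be normal, and tensor products are W$^*$-tensor products. Tensor products of C$^*$-algebras are minimal. Inner products are linear in the second variable, and $vw^*$ is the operator $\zeta \mapsto v \la w, \zeta \ra$. For a Hilbert module $F$ we write $\LL(F)$ for the adjointable operators, and integrals in $\LL(F)$ are taken in the strict topology.

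We use the following standard facts.
\begin{itemize}
\item If $E$ is a completely positive contraction, and $\rho$ and $E \circ \rho$ are *-homomorphisms, then the range of $\rho$ lies in the \textbf{multiplicative domain} of $E$. This is the C$^*$-algebra of all $d$ with $E(dz) = E(d)E(z)$ and $E(zd) = E(z)E(d)$ for every $z$ (\cite{BO} Proposition 1.5.7).
\item A completely positive contraction into a unital C$^*$-algebra remains completely positive when it is extended unitally to an adjoined unit (\cite{BO} Proposition 2.2.1).
\item A semigroup of normal contractions is point-ultraweakly continuous iff its preadjoint semigroup is point-norm continuous.
\item \textbf{Hilbert's inequality}: the matrix $\big(1/(k+l+1)\big)_{k,l \geq 0}$ has norm $\pi$.
\item \textbf{Rosenthal's lemma}: given a bounded sequence $\mu_n$ of positive finitely additive measures on the subsets of $\N$, and $\epsilon > 0$, there is an infinite set $\Lambda$ with $\mu_n(\Lambda \setminus \{n\}) < \epsilon$ for all $n \in \Lambda$ (\cite{DU} Lemma I.4.1).
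\end{itemize}

\mainmatter

\chapter{Introduction to the Dilation Problem}

\section{Semigroups and Dilations}

\begin{definition}
A semigroup $\{\phi_t\}_{t \geq 0}$ of maps on a C$^*$-algebra (resp.\ W$^*$-algebra) $A$, with $\phi_0 = \id$, is \textbf{continuous} if each orbit $t \mapsto \phi_t(a)$ is continuous in norm (resp.\ ultraweakly). A \textbf{CP$_0$-semigroup} is a continuous semigroup of unital completely positive maps. An \textbf{E-semigroup} is a continuous semigroup of *-endomorphisms, and an \textbf{E$_0$-semigroup} is a unital one.
\end{definition}

\begin{definition} \label{defdilation}
Let $\phi$ be a CP$_0$-semigroup on a unital C$^*$-algebra (resp.\ W$^*$-algebra) $A$. An \textbf{E-dilation} $(\Aa, i, \E, \sigma)$ of $\phi$ consists of a C$^*$-algebra (resp.\ W$^*$-algebra) $\Aa$, a *-homomorphism $i: A \to \Aa$, a completely positive contraction $\E: \Aa \to A$, and an E-semigroup $\sigma$ on $\Aa$, such that
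\[
\E \circ \sigma_t \circ i = \phi_t \qquad (t \geq 0).
\]
In particular $\E \circ i = \id$, so that $i$ is an embedding and $\E$ a \textbf{retraction}. The dilation is
\begin{enumerate}
\item a \textbf{unital E$_0$-dilation} if $\Aa$, $i$, and the $\sigma_t$ are unital;
\item \textbf{strong} if $\E \circ \sigma_t = \phi_t \circ \E$ for all $t \geq 0$;
\item \textbf{reversible} if $\sigma$ extends to a continuous group $\{\sigma_t\}_{t \in \re}$ of automorphisms of $\Aa$.
\end{enumerate}
\end{definition}

A dilation can be both strong and reversible only if every $\phi_t$ is surjective. For a reversible dilation one should therefore ask for the strong property only on the \textbf{forward algebra} $\Aa_+$, generated by the $\sigma_t(i(A))$ with $t \geq 0$.

\begin{definition} \label{deffiltration}
A \textbf{covariant filtration} of an E-dilation is a family $\{\E_t\}_{t \geq 0}$ of conditional expectations on $\Aa$ such that, for all $s,t \geq 0$,
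\[
\E_s \E_t = \E_{\min(s,t)}, \qquad \E_{s+t}\, \sigma_t = \sigma_t\, \E_s, \qquad \E_0\, \sigma_t\, i = i\, \phi_t, \qquad \E\, \E_t = \E .
\]
\end{definition}

These relations give the Markov identity $\E_s \sigma_t i = \sigma_s i \phi_{t-s}$ for $s \leq t$.

\section{Survey of Extant Results}

The early dilation theorems aimed at automorphism groups. Evans \cite{Eva} obtained them over every C$^*$-algebra, but without continuity. Evans and Lewis \cite{EL} obtained continuous groups for uniformly continuous semigroups on $B(H)$. Davies \cite{Dav} allowed general continuous families on $B(H)$, at the price of replacing $\E$ by a sequence of retractions and passing to a limit. This literature is reviewed in \cite{vED}. Sauvageot \cite{Sau} constructed unital dilations with covariant filtrations on C$^*$-algebras, again without norm continuity; see also \cite{GaeThesis}.

General continuous dilations were found by Bhat \cite{Bha} for $B(H)$, and by Bhat and Skeide \cite{BS}, Muhly and Solel \cite{MS}, and Arveson \cite{Arv} for other algebras. These embed $A$ as a corner, so they are not unital. Over a C$^*$-algebra they are continuous only in the strict topology. Skeide \cite{Ske} gave unital reversible dilations of a special form for spatial semigroups on $B(H)$. The C$^*$-dilations of Dahya \cite{Dah}, modeled on a Banach space theorem of Stroescu \cite{Str}, are norm continuous, but their embedding is a positive map which need not be multiplicative.

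The closest predecessor of this paper is Gaebler's theorem (\cite{Gae13} chapter 5, \cite{Gae15} Theorem 5.10): \emph{every CP$_0$-semigroup on a separable W$^*$-algebra has a unital strong E$_0$-dilation on a separable W$^*$-algebra.} Gaebler passes to W$^*$-algebras after showing that Sauvageot's C$^*$-dilation is discontinuous whenever $A \neq \com$. We know of no earlier theorem giving continuous dilations, in the sense of Definition \ref{defdilation}, for general semigroups on C$^*$-algebras.

Ideally, every CP$_0$-semigroup in either category would have a continuous unital strong dilation, a covariant filtration, and a reversible dilation. We decide each of these assertions.

\begin{center}
\begin{tabular}{l|c|c|c}
algebra & unital and strong & with filtration & reversible \\ \hline
any W$^*$ & yes (\ref{thmWstar}) & yes (\ref{thmWstar}) & no (\ref{thmnoreversible}) \\
separable C$^*$ & yes (\ref{thmCstar}) & no (\ref{thmnofiltration}) & yes (\ref{thmCstar}) \\
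any C$^*$ & no (\ref{thmnodilation}) & no (\ref{thmnofiltration}) & no (\ref{thmnodilation})
\end{tabular}
\end{center}

Here ``no'' means that there is a counterexample, and the counterexample in the first row is separable. The only dilation theorem used in the proofs is that of Bhat and Skeide.

\chapter{Weak Dilations and Two Reductions}

\section{The Bhat--Skeide Dilation}

The following is proved in \cite{BS}. Sections 4 and 5 there give the construction, section 10 the C$^*$ continuity, and section 12 the W$^*$ case. For the separability statement see also \cite{MS} and chapter 8 of \cite{Arv}.

\begin{theorem}[Bhat--Skeide] \label{thmBS}
Let $\phi$ be a CP$_0$-semigroup on $A$.
\begin{enumerate}
\item Suppose $A$ is a unital C$^*$-algebra. There are a Hilbert $A$-module $F$, a vector $\xi \in F$ with $\la \xi, \xi \ra = \one$, and a semigroup $\theta$ of unital *-endomorphisms of $\LL(F)$, each strictly continuous on bounded sets, such that for all $x \in \LL(F)$ and $\zeta \in F$ the map $t \mapsto \theta_t(x)\zeta$ is continuous and
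\[
\la \xi, \theta_t(x) \xi \ra = \phi_t\big(\la \xi, x \xi \ra\big).
\]
\item Suppose $A$ is a W$^*$-algebra. There is a strong E-dilation $(M, j_0, E, \theta)$ in which $\theta$ is an E$_0$-semigroup and $j_0(E(x)) = j_0(\one) x j_0(\one)$ for all $x \in M$. If $A$ is separable, $M$ may be taken separable.
\end{enumerate}
\end{theorem}

In the first case put $j_0(a) = \xi a \xi^*$. In both cases put $j_t = \theta_t \circ j_0$ and $p_t = j_t(\one)$. Then $p_0 j_t(a) p_0 = j_0(\phi_t(a))$, and applying $\theta$ gives
\begin{equation} \label{eqnweakflow}
p_s j_t(a) p_s = j_s(\phi_{t-s}(a)) \qquad (0 \leq s \leq t).
\end{equation}
Taking $a = \one$ shows that the projections $p_t$ increase with $t$.

\section{Unitality and Reversibility}

For strong dilations, unitality can always be arranged afterwards.

\begin{lemma} \label{lemunital}
In either category, a CP$_0$-semigroup with a strong E-dilation has a unital strong E$_0$-dilation.
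\end{lemma}

\begin{proof}
Let $(\Bb, j, E, \beta)$ be the given dilation. Adjoin a new unit to $\Bb$, obtaining $\Bb^+$, and extend $\beta_t$ and $E$ unitally. The relation $E\beta_t = \phi_t E$ persists because $\phi_t$ is unital. Choose a state $\nu$ on $A$ and set
\[
\Aa = \Bb^+ \otimes A, \qquad \sigma_t = \beta_t \otimes \id, \qquad \E = E \otimes \nu,
\]
\[
i(a) = j(a) \otimes \one + (\one - j(\one)) \otimes a .
\]
Then $\sigma$ is an E$_0$-semigroup and $\E\sigma_t = \phi_t \E$. The map $i$ is a unital *-homomorphism, and $\E i = \id$ since $E(\one - j(\one)) = 0$.
\end{proof}

\begin{remark}
Lemma \ref{lemunital} and Theorem \ref{thmBS}(2) already give Gaebler's theorem, and give it without separability. The work in chapter \ref{chapWstar} is needed for the filtration.
\end{remark}

The next reduction uses translation on a function space, as in \cite{Str}. It is available only for C$^*$-algebras.

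\begin{lemma} \label{lemreversible}
Suppose a CP$_0$-semigroup on a unital C$^*$-algebra $A$ has a unital strong E$_0$-dilation. Then it has a unital reversible dilation whose restriction to the forward algebra is strong. If $A$ is separable, so is the new dilation algebra.
\end{lemma}

\begin{proof}
Let $(\Bb, j, E, \beta)$ be the given dilation. Translation, $(\sigma_t f)(s) = f(s+t)$, is a continuous automorphism group of the C$^*$-algebra of bounded uniformly continuous functions $f: \re \to \Bb$. Define
\[
i(a)(s) = \beta_{\max(s,0)}(j(a)), \qquad \E(f) = E(f(0)),
\]
and let $\Aa$ be generated by the $\sigma_t(i(A))$, $t \in \re$. Rational $t$ suffice, so $\Aa$ is separable if $A$ is. Clearly $\E i = \id$. The generators of $\Aa_+$, and hence all $f \in \Aa_+$, satisfy $f(t) = \beta_t(f(0))$ for $t \geq 0$. For such $f$ we get $\E(\sigma_t f) = E(\beta_t(f(0))) = \phi_t(\E f)$.
\end{proof}

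\chapter{Norm-Continuous C$^*$-Dilations} \label{chapCstar}

\section{Introduction: Measuring the Discontinuity}

In this chapter $\phi$ is a CP$_0$-semigroup on a unital C$^*$-algebra $A$, and the notation is that of Theorem \ref{thmBS}(1). The semigroup $\theta$ is not point-norm continuous, since $\|p_t - p_0\| = 1$ whenever $\phi_t$ fails to be multiplicative. However, $j_t(a)$ does vary continuously when restricted to the range of an earlier $p_s$. Set
\[
\eta_t(a) = \big\| \phi_t(a^*a) - \phi_t(a)^* a - a^* \phi_t(a) + a^* a \big\|^{1/2}, \qquad
\delta_r(a) = \sup_{0 \leq t \leq r} \max\big(\eta_t(a), \eta_t(a^*)\big).
\]
By continuity of $\phi$, we have $\delta_r(a) \to 0$ as $r \to 0$. Expanding the inner product shows that $\eta_t(a) = \|j_t(a)\xi - \xi a\|$, so $\|j_t(a) p_0 - j_0(a)\| \leq \eta_t(a)$. Applying $\theta$,
\begin{equation} \label{eqncolumn}
\| j_t(a) p_s - j_s(a) \| \leq \delta_r(a) \qquad (0 \leq s \leq t \leq r).
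\end{equation}

\begin{definition}
The semigroup $\phi$ is \textbf{tame} if there is a sequence $r_1 > r_2 > \cdots$ tending to $0$ such that $\sum_n \delta_{r_n}(a) < \infty$ for all $a$ in a dense subset of $A$.
\end{definition}

If $A$ is separable, every $\phi$ is tame: take a dense sequence $a_k$ and choose $r_n$ so that $\delta_{r_n}(a_k) \leq 2^{-n}$ for $k \leq n$. Uniformly continuous semigroups on arbitrary algebras are also tame, since for them $\delta_r(a) = O(\sqrt{r})$.

We shall combine all the $j_t$ into one representation which is fixed by the dynamics, and then conjugate it by a sequence of continuous unitaries. The conjugates converge pointwise although the unitaries need not, as in the approximate intertwining arguments familiar from Elliott's classification theory.

\section{A Stationary Representation}

Let $K = \com\Omega \oplus L^2(0,\infty)$, and let $S_t$ be the isometry which fixes the unit vector $\Omega$ and shifts $L^2(0,\infty)$ to the right by $t$. Form the Hilbert $A$-module $Y = K \otimes F$. Its summand $L^2(0,\infty) \otimes F$ is the completion of $C_c((0,\infty), F)$. As $s \mapsto j_s(a)$ is strictly continuous, we may define a *-homomorphism $\Pi: A \to \LL(Y)$ by
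\[
\Pi(a)(\Omega \otimes \zeta) = 0, \qquad (\Pi(a) f)(s) = j_s(a) f(s).
\]
Since $\theta_t$ is unital and strict, its amplification $\id \otimes \theta_t$ is defined on $\LL(Y)$. Put
\[
\Theta_t(y) = (S_t \otimes \one)\, (\id \otimes \theta_t)(y)\, (S_t \otimes \one)^*, \qquad Q_t = \Theta_t(\one) = S_t S_t^* \otimes \one .
\]
The $\Theta_t$ form a semigroup of *-endomorphisms, and $Q_t$ commutes with $\Pi(A)$.

\begin{proposition} \label{propstationary}
On the C$^*$-algebra $\Bb_0 = \LL(Y) \oplus A$ define
\[
\beta_t(y,a) = \big( \Theta_t(y) + (\one - Q_t)\Pi(a),\ a \big), \qquad E(y,a) = \la \Omega \otimes \xi,\ y(\Omega \otimes \xi) \ra .
\]
Then $\beta$ is a semigroup of *-endomorphisms, $E \beta_t = \phi_t E$, and each $\beta_t$ fixes the range of the *-homomorphism $\widetilde{\Pi}(a) = (\Pi(a), a)$ pointwise.
\end{proposition}

\begin{proof}
For $v \in K$ let $\ell_v: F \to Y$ be the map $\zeta \mapsto v \otimes \zeta$. An operator $y$ is determined by its entries $\ell_v^* y \ell_w$, and
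\begin{equation} \label{eqnentries}
\ell_v^* \Theta_t(y) \ell_w = \theta_t\big( \ell_{S_t^* v}^*\, y\, \ell_{S_t^* w} \big).
\end{equation}
Let $v,w \in C_c(0,\infty)$. Because $\theta_t$ is strict, it commutes with integration, and so
\[
\ell_v^* \Theta_t(\Pi(a)) \ell_w = \theta_t \left( \int_0^\infty \overline{v(s+t)} w(s+t) j_s(a)\, ds \right) = \int_t^\infty \overline{v(s)} w(s) j_s(a) \, ds .
\]
The entries involving $\Omega$ vanish. Hence
\begin{equation} \label{eqnshiftPi}
\Theta_t(\Pi(a)) = Q_t \Pi(a),
\end{equation}
which says that $\beta_t$ fixes $\widetilde{\Pi}(a)$.

The two summands in the first coordinate of $\beta_t$ are *-homomorphisms with orthogonal supports, so $\beta_t$ is a *-endomorphism. By (\ref{eqnshiftPi}), $\Theta_s\big((\one - Q_t)\Pi(a)\big) = (Q_s - Q_{s+t})\Pi(a)$, and the semigroup law follows. Finally, (\ref{eqnentries}) with $v = w = \Omega$ gives
\[
E(\beta_t(y,a)) = \la \xi, \theta_t(\ell_\Omega^* y \ell_\Omega) \xi \ra = \phi_t(E(y,a)). \qedhere
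\]
\end{proof}

Let $\Bb$ be the set of $x \in \Bb_0$ with $\|\beta_t(x) - x\| \to 0$ as $t \to 0$. This is a $\beta$-invariant C$^*$-subalgebra on which $\beta$ is an E-semigroup, and it contains $\widetilde{\Pi}(A)$. We do not yet have a dilation, because $E \circ \widetilde{\Pi} = 0$.

\section{Rotations}

For $r > 0$ let $c(r) = r^{-1} \int_0^r p_s \, ds$. Then $c(r)\xi = \xi$ and $\|\theta_t(c(r)) - c(r)\| \leq 2t/r$. Since $\Theta_t(wv^* \otimes x) = (S_t w)(S_t v)^* \otimes \theta_t(x)$, it follows that
\begin{equation} \label{eqninB}
(wv^* \otimes c(r),\ 0) \in \Bb \qquad (v, w \in K).
\end{equation}

\begin{lemma} \label{lemcommutator}
Let $0 < r < R$, and let $v, w$ be unit vectors in $L^2(r,R)$. Then for all $a \in A$,
\[
\big\| [\Pi(a),\ wv^* \otimes c(r)] \big\| \leq 2\delta_R(a).
\]
\end{lemma}

\begin{proof}
We may assume $v, w \in C_c(r,R)$. Fix $s \in [0,r]$. For $\zeta \in F$, the vector $\Pi(a)(w \otimes p_s \zeta) - w \otimes j_s(a)\zeta$ is the function
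\[
t \longmapsto w(t) \big( j_t(a) p_s - j_s(a) \big) \zeta .
\]
By (\ref{eqncolumn}) its norm is at most $\delta_R(a)\|\zeta\|$. Therefore
\[
\| \Pi(a)(wv^* \otimes p_s) - wv^* \otimes j_s(a) \| \leq \delta_R(a).
\]
Exchanging $v$ with $w$, replacing $a$ by $a^*$, and taking adjoints gives the same bound for $(wv^* \otimes p_s)\Pi(a) - wv^* \otimes j_s(a)$. Now subtract, and average over $s \in [0,r]$.
\end{proof}

\section{The C$^*$ Theorem}

\begin{theorem} \label{thmCstar}
Let $\phi$ be a CP$_0$-semigroup on a unital C$^*$-algebra $A$. Suppose that $A$ is separable or, more generally, that $\phi$ is tame. Then $\phi$ has a unital reversible dilation $(\Aa, i, \E, \sigma)$, continuous in the point-norm topology, whose restriction to the forward algebra $\Aa_+$ is a unital strong E$_0$-dilation. If $A$ is separable, so is $\Aa$.
\end{theorem}

\begin{proof}
By Lemmas \ref{lemunital} and \ref{lemreversible} and Proposition \ref{propstationary}, it is enough to find a *-homomorphism $j: A \to \Bb$ with $E \circ j = \id$. Let $\{r_n\}$ be as in the definition of tameness.
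\begin{enumerate}
\item Let $v_0 = \Omega$, and for $n \geq 1$ let $v_n$ be the normalized indicator function of $(r_{n+1}, r_n)$. These vectors are orthonormal. For $n \geq 0$ define elements of $\Bb_0$ by
\[
z_n = \big( v_{n+1} v_n^* \otimes c(r_{n+2}),\ 0 \big), \qquad u_n = \exp\Big( \frac{\pi}{2} (z_n - z_n^*) \Big).
\]
Each $u_n$ is unitary, and $u_n - \one \in \Bb$ by (\ref{eqninB}). With $U_n = u_{n-1} \cdots u_1 u_0$, the formula
\[
\rho_n(a) = U_n^* \widetilde{\Pi}(a) U_n \qquad (n \geq 1)
\]
therefore defines a *-homomorphism $\rho_n: A \to \Bb$.

\item Let $\Bb_0$ act on $Y$ through its first coordinate. Since $c(r)\xi = \xi$, the operator $z_n - z_n^*$ sends $v_n \otimes \xi$ to $v_{n+1} \otimes \xi$, and sends $v_{n+1} \otimes \xi$ to $-v_n \otimes \xi$. Thus $u_n(v_n \otimes \xi) = v_{n+1} \otimes \xi$, and $U_n(\Omega \otimes \xi) = v_n \otimes \xi$. Consequently
\[
E(\rho_n(a)) = \frac{1}{r_n - r_{n+1}} \int_{r_{n+1}}^{r_n} \phi_s(a) \, ds \longrightarrow a .
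\]

\item For $n \geq 1$, both $v_n$ and $v_{n+1}$ lie in $L^2(r_{n+2}, r_n)$. By Lemma \ref{lemcommutator}, the commutators of $\widetilde{\Pi}(a)$ with $z_n$ and with $z_n^*$ have norm at most $2\delta_{r_n}(a)$. As $\|[x, e^X]\| \leq \|[x,X]\|$ for skew-adjoint $X$, we obtain
\[
\| \rho_{n+1}(a) - \rho_n(a) \| = \| [\widetilde{\Pi}(a), u_n] \| \leq 2\pi\, \delta_{r_n}(a).
\]

\item By tameness, $\rho_n(a)$ converges in norm for $a$ in a dense set. The $\rho_n$ are contractions, so it converges for every $a$. The limit $j$ is a *-homomorphism into the closed subalgebra $\Bb$, and $E \circ j = \id$ by step (2). \qedhere
\end{enumerate}
\end{proof}

\chapter{Filtered W$^*$-Dilations} \label{chapWstar}

\section{Introduction}

In this chapter $\phi$ is a CP$_0$-semigroup on an arbitrary W$^*$-algebra $A$, and the notation is that of Theorem \ref{thmBS}(2). The projection $\sup_t p_t$ is fixed by $\theta$, so after cutting $M$ down by it we may assume that $p_t \uparrow \one$.

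Lemma \ref{lemunital} fills the corner $\one - p_t$ with a copy of $A$ which does not evolve, and this is incompatible with the Markov identity. We fill it instead with a second process that obeys the identity. The second process is defined for all real times, so that it can be attached to the first in a translation-invariant way. It is built from infinitely many weak dilations, each covering the defect of those before it. Infinite tensor powers serve a similar purpose in \cite{Sau}.

\section{Infinite Tensor Products}

Let $\omega_1, \omega_2, \dots$ be states on a W$^*$-algebra $N$. For each $n$, represent $N$ faithfully so that $\omega_n$ is a vector state. Let $B$ be the von Neumann algebra generated by these copies of $N$ on the infinite tensor product of the Hilbert spaces, formed with respect to those vectors. The \textbf{product functionals}
\[
\psi_1 \otimes \dots \otimes \psi_k \otimes \omega_{k+1} \otimes \omega_{k+2} \otimes \cdots \qquad (k \geq 1,\ \psi_1, \dots, \psi_k \in N_*)
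\]
span a dense subspace of $B_*$.

\begin{lemma} \label{lemtensor}
Let $T$ be a normal unital completely positive map on $N$ with $\sum_n \|\omega_n T - \omega_n\| < \infty$. There is a unique normal unital completely positive map $T^\otimes$ on $B$ which acts as $T$ in each factor. It is a *-homomorphism (resp.\ conditional expectation) if $T$ is.
\end{lemma}

\begin{proof}
The map $T^\otimes$ is defined on the infinite C$^*$-tensor product $B^\circ$, which is ultraweakly dense in $B$. By Kaplansky density, restriction identifies $B_*$ with a closed subspace of $(B^\circ)^*$. Telescoping shows that
\[
\Big\| \bigotimes_{n > m} \omega_n T - \bigotimes_{n > m} \omega_n \Big\| \leq \sum_{n > m} \|\omega_n T - \omega_n\|.
\]
So composition with $T^\otimes$ takes each product functional to a norm limit of product functionals, and hence preserves $B_*$. The adjoint of the resulting map on $B_*$ is the required extension. Complete positivity, multiplicativity, idempotence, and the bimodule property pass from $B^\circ$ to $B$ by normality.
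\end{proof}

\section{A Two-Sided Process}

\begin{proposition} \label{proptwosided}
There exist a W$^*$-algebra $B$, separable if $A$ is, a continuous automorphism group $\alpha$ of $B$, a unital *-homomorphism $\iota: A \to B$, and conditional expectations $\EE_t$ on $B$, such that for $s,t \geq 0$,
\begin{equation} \label{eqntwosided}
\EE_s \EE_t = \EE_{\min(s,t)}, \qquad \EE_{s+t}\, \alpha_t = \alpha_t\, \EE_s, \qquad \EE_0\, \alpha_t\, \iota = \iota\, \phi_t .
\end{equation}
\end{proposition}

\begin{proof} \
\begin{enumerate}
\item Let $N = (L^\infty(\re) \wot M) \oplus \com$, and let $\chi$ be the character given by the second summand. Let $\tau_t$ act on the first summand by $(\tau_t x)(u) = x(u+t)$, and trivially on the second. Define $\hat{\jmath}: A \to L^\infty(\re) \wot M \subset N$ by
\[
\hat{\jmath}(a)(u) = j_u(a) \quad (u \geq 0), \qquad \hat{\jmath}(a)(u) = 0 \quad (u < 0).
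\]
This *-homomorphism is normal, because $u \mapsto \psi \circ j_u$ is a norm-continuous map from $[0,\infty)$ to $A_*$ for each $\psi \in M_*$. The projections $\hat{p}_t = \tau_t(\hat{\jmath}(\one))$ increase with $t$.

\item For $t \geq 0$ define a conditional expectation on $N$ by
\[
e_t(x) = \hat{p}_t x \hat{p}_t + \chi(x)(\one - \hat{p}_t).
\]
Since $\chi(\hat{p}_t) = 0$, we have $\chi e_t = \chi$, and it follows that $e_s e_t = e_{\min(s,t)}$ and $e_{s+t}\tau_t = \tau_t e_s$. Moreover, by (\ref{eqnweakflow}),
\begin{equation} \label{eqnonefactor}
e_0(\tau_t(\hat{\jmath}(a))) = \hat{\jmath}(\phi_t(a)), \qquad e_0(\one - \hat{p}_t) = \one - \hat{p}_0 .
\end{equation}

\item Choose a state $\nu$ on $M$ with $\nu(p_0) = 1$. Let $\omega_n$ be the state on $N$ which vanishes on the second summand and equals $2^{-n} 1_{[0,2^n]}\, du \otimes \nu$ on the first. Then $\omega_n(\hat{p}_0) = 1$, so $\omega_n e_t = \omega_n$ for $t \geq 0$. Also $\|\omega_n \tau_t - \omega_n\| \leq 2^{1-n}|t|$.

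\item Form $B$ from these states. By Lemma \ref{lemtensor} we may put $\alpha_t = \tau_t^\otimes$ and $\EE_t = e_t^\otimes$. The first two relations in (\ref{eqntwosided}) are inherited from $N$. The estimate in step (3) and the continuity of $\tau$ show that $\|\psi \alpha_t - \psi\| \to 0$ as $t \to 0$ for every product functional $\psi$. Hence $\alpha$ is continuous.

\item Define
\[
\iota(a) = \sum_{n=1}^\infty (\one - \hat{p}_0)^{\otimes (n-1)} \otimes \hat{\jmath}(a) \otimes \one \otimes \one \otimes \cdots .
\]
This is a sum of normal *-homomorphisms with orthogonal supports. The projection $\one - \iota(\one)$ is the decreasing limit of $(\one - \hat{p}_0)^{\otimes n} \otimes \one \otimes \cdots$. Every product functional vanishes on it, so $\iota$ is unital. Applying (\ref{eqnonefactor}) to each term gives the last relation in (\ref{eqntwosided}). \qedhere
\end{enumerate}
\end{proof}

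\section{The W$^*$ Theorem}

\begin{theorem} \label{thmWstar}
Every CP$_0$-semigroup on a W$^*$-algebra $A$ has a unital strong E$_0$-dilation with a covariant filtration of normal conditional expectations. If $A$ is separable, the dilation algebra may be taken separable.
\end{theorem}

\begin{proof}
Let $B$, $\alpha$, $\iota$, and $\EE_t$ be as in Proposition \ref{proptwosided}.
\begin{enumerate}
\item The family $p_t$ is increasing and strongly continuous, with supremum $\one$. So there is a positive self-adjoint operator $T$ with $1_{[0,t]}(T) = p_t$. In the standard form of $B$ we have $\alpha_t = \operatorname{Ad} \exp(\mathrm{i} t D)$ for a self-adjoint operator $D$. Put
\[
W = \exp(-\mathrm{i}\, T \otimes D), \qquad \kappa_0(b) = W (\one \otimes b) W^* .
\]
Approximating $T$ uniformly by step functions of $T$, we find that
\begin{equation} \label{eqnriemann}
\kappa_0(b) = \lim \Big( p_0 \otimes b + \sum_{k \geq 0} (p_{t_{k+1}} - p_{t_k}) \otimes \alpha_{-t_k}(b) \Big)
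\end{equation}
strongly, as the mesh of the partition $0 = t_0 < t_1 < \cdots$ of $[0,\infty)$ tends to zero. Thus $\kappa_0$ is a normal unital *-homomorphism from $B$ into $M \wot B$, and its range commutes with every $p_t \otimes \one$.

\item Define
\[
\Aa = (M \wot B) \oplus B, \qquad \sigma_t(x,b) = \big( (\theta_t \otimes \id)(x),\ \alpha_t(b) \big),
\]
\[
P_t = (p_t \otimes \one,\ 0), \qquad \kappa(b) = (\kappa_0(b),\ b), \qquad \lambda(x,b) = b .
\]
Then $\sigma$ is an E$_0$-semigroup with $\sigma_t(P_s) = P_{s+t}$ and $\lambda \sigma_t = \alpha_t \lambda$. We claim that
\begin{equation} \label{eqnkappa}
\sigma_t\big( (\one - P_s)\kappa(b) \big) = (\one - P_{s+t})\, \kappa(\alpha_t(b)).
\end{equation}
In the second coordinate this is clear. In the first, use (\ref{eqnriemann}) with partitions containing $s$. The map $\theta_t \otimes \id$ sends the term of index $k$ to
\[
(p_{t_{k+1}+t} - p_{t_k+t}) \otimes \alpha_{-(t_k+t)}(\alpha_t(b)),
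\]
and these terms, for $t_k \geq s$, form an approximating sum for the right side.

\item Choose a state $\omega$ on $B$ and put
\[
i(a) = (j_0(a) \otimes \one,\ 0) + (\one - P_0)\kappa(\iota(a)), \qquad \E(x,b) = (E \otimes \omega)(x).
\]
The map $i$ is a unital *-homomorphism. We have $\E(z) = \E(P_0 z P_0)$, so $\E i = \id$, and $\E \sigma_t = \phi_t \E$ follows from $E\theta_t = \phi_t E$. This is the required unital strong E$_0$-dilation.

\item For $t \geq 0$ let
\[
\E_t(z) = P_t z P_t + (\one - P_t)\, \kappa\big( \EE_t(\lambda(z)) \big).
\]
Since $\lambda \kappa = \id$ and $\lambda(P_t) = 0$, we have $\lambda \E_t = \EE_t \lambda$. Hence $\E_t$ is a normal conditional expectation onto the subalgebra $P_t \Aa P_t + (\one - P_t)\kappa(\EE_t(B))$. Clearly $\E\, \E_t = \E$.

\item Let $s \leq t$. Then $\E_s \E_t = \E_s$ because $P_s \leq P_t$ and $\EE_s \EE_t = \EE_s$. In the other order, with $b = \EE_s(\lambda(z))$,
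\[
\E_t(\E_s(z)) = P_s z P_s + (P_t - P_s)\kappa(b) + (\one - P_t)\kappa(\EE_t(b)) = \E_s(z).
\]
For all $s,t \geq 0$, the relation $\sigma_t \E_s = \E_{s+t} \sigma_t$ follows from (\ref{eqnkappa}) and (\ref{eqntwosided}). Finally, (\ref{eqnkappa}) gives
\[
\sigma_t(i(a)) = (j_t(a) \otimes \one,\ 0) + (\one - P_t)\kappa(\alpha_t(\iota(a))),
\]
so that $\E_0(\sigma_t(i(a))) = i(\phi_t(a))$ by (\ref{eqnweakflow}) and (\ref{eqntwosided}).
\end{enumerate}
If $A$ is separable, then so are $M$, $B$, and $\Aa$.
\end{proof}

\begin{remark}
The range of $\E_0$ is in general larger than $i(A)$. We do not assert the further Markov property that $\E_0$ maps the whole forward algebra into $i(A)$, which Sauvageot's C$^*$-dilation has.
\end{remark}

\chapter{Obstructions} \label{chapobstructions}

\section{Introduction}

We now establish the negative entries in the table. None of the three theorems in this chapter assumes that the dilation is unital or strong.

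The W$^*$ example rests on the lack of normal expectations from $B(H)$ onto a diffuse abelian subalgebra. The two C$^*$ examples rest on a matrix form of the familiar fact that a function of supremum norm one can have small mean oscillation: an operator can almost commute with each projection in a chain and yet be far from their commutant.

\section{Failure of Reversibility}

\begin{lemma} \label{lemleftinverse}
Suppose an E$_0$-semigroup $\phi$ on a W$^*$-algebra $A$ has a reversible dilation. Then there are normal completely positive maps $\Psi_t: A \to A$ such that $\Psi_t(\one) \to \one$ ultraweakly as $t \to 0$, and
\[
\Psi_t\big( \phi_t(x)\, y\, \phi_t(x') \big) = x\, \Psi_t(y)\, x' \qquad (x, x', y \in A).
\]
\end{lemma}

\begin{proof}
Let $(\Aa, i, \E, \sigma)$ be the dilation and write $i_t = \sigma_t \circ i$. Let $e$ be the support projection of $\E$, so that $\E(z^*z) = 0$ iff $ze = 0$. Then $\E(e) = \E(\one) = \one$. If $d$ is in the multiplicative domain of $\E$, then $\E(d^*(\one - e)d) = 0$, whence $(\one - e)de = 0$. The same holds for $d^*$, so $d$ commutes with $e$.

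For $t \geq 0$ the map $\E \circ i_t = \phi_t$ is a *-homomorphism, so $i_t(A)$ lies in the multiplicative domain. In particular $d = i_t(x) - i(\phi_t(x))$ lies there. As $\E(d) = 0$, we get $\E(d^*d) = 0$ and $de = 0$. It follows that
\[
e\, i\big( \phi_t(x)\, y\, \phi_t(x') \big) = i_t(x)\, e\, i(y)\, i_t(x').
\]
Now set $\Psi_t(y) = \E\big( \sigma_{-t}(e\, i(y)) \big)$. Applying $\E \circ \sigma_{-t}$ to the last display gives the stated identity. Continuity of $\sigma$ gives $\Psi_t(\one) \to \E(e\, i(\one)) = \one$.
\end{proof}

\begin{theorem} \label{thmnoreversible}
There is an E$_0$-semigroup on a separable W$^*$-algebra of type I which has no reversible dilation.
\end{theorem}

\begin{proof}
Write $\Gamma(I)$ for the symmetric Fock space over $L^2(I)$, and $W(f)$ for the Weyl operators on $\Gamma(\re)$. Let $A$ be generated by those $W(f)$ for which $f$ is real-valued on $(-\infty,0)$. Then
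\[
A = Z \wot B(\Gamma(0,\infty)),
\]
where the center $Z$ is generated by the $W(f)$ with $f$ real and supported in $(-\infty,0)$. The right shift $S_t$ on $L^2(\re)$, for $t \geq 0$, preserves the condition on $f$. Its second quantization therefore implements an E$_0$-semigroup on $A$ with $\phi_t(W(f)) = W(S_t f)$.

Suppose there were a reversible dilation, and take $\Psi_t$ from Lemma \ref{lemleftinverse}. Fix $t > 0$ and a state $\nu$ on $A$. If $g$ is real and supported in $(0,t)$, then $W(g)$ is the image under $\phi_t$ of a central unitary. Hence $\Psi_t(W(g) y W(g)^*) = \Psi_t(y)$ for all $y \in A$.

The restriction of $\nu \circ \Psi_t$ to $B(\Gamma(0,t)) \subset A$ is thus given by a trace-class operator commuting with all these $W(g)$. They generate the $L^\infty$ algebra of a Gaussian measure, which has no minimal projections and so no nonzero finite-dimensional invariant subspace. The trace-class operator must be zero. Therefore $\Psi_t(\one) = 0$ for every $t > 0$, a contradiction.
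\end{proof}

\section{Semigroups from a Chain of Projections}

Let $H = \com\Omega \oplus L^2(0,1)$, and for $0 \leq t \leq 1$ let $q_t$ be the projection onto $\com\Omega \oplus L^2(0,t)$. Let $\DD$ be the set of $y \in B(H)$ for which $t \mapsto [y,q_t]$ is norm continuous with compact values. This is a unital C$^*$-algebra containing the compact operators and the multiplication operators from $L^\infty(0,1)$. Put
\[
\gamma(y) = \sup_t \| [y, q_t] \| .
\]
Suppose that $y_n$ are compact contractions supported in disjoint intervals, and that $\gamma(y_n) \to 0$. Then the strong sum $\sum_n y_n$ is a contraction in $\DD$, since the series $\sum_n [y_n, q_t]$ converges in norm, uniformly in $t$.

Let $D \subset \DD$ be a unital C$^*$-subalgebra containing the compact operators. For $f \in C([0,1],D)$ write $\hat{f}(t) = q_t f(t) q_t$, and regard elements of $D$ as constant functions. The product $\hat{f}\hat{g}$ equals $\hat{h}$, where $h(t) = f(t)g(t) + f(t)[q_t,g(t)]$ is again in $C([0,1],D)$. So the closure $A_D$ of the set of all $\hat{f}$ is a unital C$^*$-subalgebra of $\prod_t B(q_t H)$. It is separable if $D$ is. Define
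\[
(\phi_r x)(t) = q_t\, x\big( \min(t+r, 1) \big)\, q_t \qquad (x \in A_D,\ r \geq 0).
\]
This map takes $\hat{f}$ to $\hat{g}$, where $g(t) = f(\min(t+r,1))$. Hence $\phi$ is a CP$_0$-semigroup on $A_D$, and it fixes $\hat{y}$ for every $y \in D$.

\begin{lemma} \label{lemJ}
Let $(\Aa, i, \E, \sigma)$ be an E-dilation of $(A_D, \phi)$. Let $(\rho, \HH, \zeta_0)$ be the GNS triple of the state $z \mapsto \la \Omega, (\E z)(0) \Omega \ra$. For $t \in [0,1]$ and $v \in H$ put
\[
\rho_t = \rho \circ \sigma_t \circ i, \qquad L_t(v) = \rho_t\big( \widehat{v\Omega^*} \big).
\]
Then $t \mapsto \rho_t(x)$ is norm continuous for each $x \in A_D$, and there are isometries $J_t: q_t H \to \HH$ with
\[
\rho_t(x) J_t = J_t\, x(t), \qquad J_t q_t v = L_t(v) \zeta_0 .
\]
Moreover $\|L_t(v)\| \leq \|v\|$ and $\rho_t\big(\widehat{vw^*}\big) = L_t(v) L_t(w)^*$.
\end{lemma}

\begin{proof}
The dilation identity gives $\la \zeta_0, \rho_t(x) \zeta_0 \ra = \la \Omega, x(t) \Omega \ra$. The vectors $x(t)\Omega$ exhaust $q_t H$, so $J_t(x(t)\Omega) = \rho_t(x)\zeta_0$ defines the required isometry. The remaining assertions are immediate from the definitions and from $q_t \Omega = \Omega$.
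\end{proof}

An \textbf{$m$-chain} is a list of unit vectors $f_1, g_1, \dots, f_m, g_m$ in $L^2(0,1)$ supported in disjoint intervals, which occur in this order either from left to right or from right to left. Put
\[
h_m = \sum_{k=0}^{m-1} \frac{1}{2k+1}, \qquad y_{kl} = \frac{1}{2 h_m\, |2(k-l)+1|}, \qquad r_k = \sum_{l=1}^m y_{kl} \qquad (1 \leq k,l \leq m).
\]
The \textbf{operator of the chain} is $y = \sum_{k,l} y_{kl}\, g_k f_l^*$.

\begin{lemma} \label{lemchain}
We have $\frac12 \leq r_k \leq 1$. The operator $y$ of any $m$-chain satisfies $\|y\| \leq 1$ and $\gamma(y) \leq \pi/(2h_m)$.
\end{lemma}

\begin{proof}
The row sum $r_k$ equals $(h_k + h_{m-k})/(2h_m)$, which lies in $[\frac12, 1]$. The column sums have the same form, so $\|y\| \leq 1$ by the Schur test.

Now consider $q_t^\perp y q_t = \sum y_{kl} (q_t^\perp g_k)(q_t f_l)^*$. The vectors $q_t^\perp g_k$ are orthogonal and of norm at most one, as are the $q_t f_l$. Every $f_l$ with $q_t f_l \neq 0$ lies to the left of every $g_k$ with $q_t^\perp g_k \neq 0$. Number these surviving vectors outward from $t$ by $k', l' = 0, 1, \dots$. Since $|2(k-l)+1|$ is the distance from $g_k$ to $f_l$ in the list, it is at least $k' + l' + 1$. Hilbert's inequality gives $\|q_t^\perp y q_t\| \leq \pi/(2h_m)$. The same argument applies to $q_t y q_t^\perp$, and $\|[y,q_t]\|$ is the larger of these two norms.
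\end{proof}

From now on $I_n$ denotes the interval $(2^{-n-1}, 2^{-n})$.

\section{Failure of Filtrations}

\begin{theorem} \label{thmnofiltration}
There is a CP$_0$-semigroup on a separable unital C$^*$-algebra such that none of its E-dilations has a covariant filtration.
\end{theorem}

\begin{proof}
Let $y_n$ be the operator of an $n$-chain in $I_n$. Since $h_n \to \infty$, the sum $y = \sum_n y_n$ lies in $\DD$. Let $D$ be generated by $\one$, $y$, and the compact operators. Suppose that an E-dilation of $(A_D, \phi)$ has a covariant filtration, and use the notation of Lemma \ref{lemJ}.

Let $P_t$ be the projection onto the closure of $\rho(\E_t(\Aa))\zeta_0$. It commutes with $\rho_0(A_D)$, because the range of $\E_t$ contains $i(A_D)$. Since $\E\,\E_t = \E$, we have $P_t \rho(z) \zeta_0 = \rho(\E_t(z))\zeta_0$. The Markov identity, applied to the $\phi$-invariant element $\widehat{v\Omega^*}$, now gives
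\[
P_t J_1 v = J_t q_t v \qquad (v \in H).
\]
For $v \in q_t H$ the right side has the same norm as $J_1 v$, so $J_1 v = J_t v$. Hence $P_t J_1 = J_1 q_t$, and $J_1^* \rho_0(\hat{y}) J_1$ commutes with every $q_t$.

Let $f = n^{-1/2} \sum_l f_l$ and $g = n^{-1/2} \sum_k g_k$ be formed from the $n$th chain, and let $t = 2^{-n}$. The intervals of the chain are disjoint, so $\la J_1 g, \rho_0(\hat{y}) J_1 f \ra = 0$. On the other hand,
\[
\la J_1 g, \rho_t(\hat{y}) J_1 f \ra = \la J_t g, \rho_t(\hat{y}) J_t f \ra = \la g, y f \ra = \frac{1}{n} \sum_k r_k \geq \frac12 .
\]
Thus $\|\rho_{2^{-n}}(\hat{y}) - \rho_0(\hat{y})\| \geq \frac12$ for all $n$, contrary to continuity.
\end{proof}

\section{Failure of Existence}

\begin{theorem} \label{thmnodilation}
The CP$_0$-semigroup $\phi$ on the nonseparable unital C$^*$-algebra $A_\DD$ has no E-dilation.
\end{theorem}

\begin{proof}
Suppose there is one, and use the notation of Lemma \ref{lemJ}. Put $c = 1/20$. We reach a contradiction in four steps.
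\begin{enumerate}
\item \emph{There are an interval $I = (a,b) \subset (0,1)$ and $\epsilon_0 > 0$ such that}
\begin{equation} \label{eqnuniform}
\| \rho_s(\hat{y}) - \rho_t(\hat{y}) \| \leq c
\end{equation}
\emph{for all $s,t \in I$ and all compact contractions $y$ supported in $I$ with $\gamma(y) \leq \epsilon_0$.}

If not, then for each $n$ there are $s_n, t_n \in I_n$, a compact contraction $y_n$ supported in $I_n$ with $\gamma(y_n) \leq 1/n$, and a unit vector $\zeta_n$, such that
\[
\big\| \big(\rho_{s_n}(\hat{y}_n) - \rho_{t_n}(\hat{y}_n)\big) \zeta_n \big\| > c .
\]
For $\Lambda \subset \N$ let $y_\Lambda = \sum_{n \in \Lambda} y_n$, and let $e_\Lambda$ be the projection onto $L^2\big(\bigcup_{n \in \Lambda} I_n\big)$. Both lie in $\DD$, and $\hat{y}_\Lambda = \hat{y}_\Lambda \hat{e}_\Lambda$. The set functions
\[
\mu_n(\Lambda) = \| \rho_{s_n}(\hat{e}_\Lambda) \zeta_n \|^2 + \| \rho_{t_n}(\hat{e}_\Lambda) \zeta_n \|^2
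\]
are positive, finitely additive, and bounded by $2$. By Rosenthal's lemma there is an infinite $\Lambda$ with $\mu_n(\Lambda \setminus \{n\}) < c^2/16$ for all $n \in \Lambda$. Writing $y_\Lambda = y_n + y_{\Lambda \setminus \{n\}}$, we find that
\[
\| \rho_{s_n}(\hat{y}_\Lambda) - \rho_{t_n}(\hat{y}_\Lambda) \| \geq c - \frac{c}{4} - \frac{c}{4} \qquad (n \in \Lambda).
\]
This contradicts the continuity of $t \mapsto \rho_t(\hat{y}_\Lambda)$ at $0$.

\item \emph{Let $s,t \in I$. Let $V_\epsilon$ denote either $(u - \epsilon, u)$ for a fixed $u \in (a,t]$, or $(u, u + \epsilon)$ for a fixed $u \in (a,t)$. Then there are $\epsilon > 0$ and a vector $w$, in the closed span of $\{ L_s(f)^* J_t f : f \in L^2(0,t) \}$, such that}
\begin{equation} \label{eqnrigid}
\| J_t g - L_s(g) w \| \leq 4c \qquad \text{\emph{for all unit vectors }} g \in L^2(V_\epsilon).
\end{equation}

We consider only $\epsilon$ so small that $V_\epsilon \subset (a,t)$. Choose unit vectors $f^{(n)}$ supported in compact subintervals of $V_{1/n}$, for all large $n$. After passing to a subsequence, $L_s(f^{(n)})^* J_t f^{(n)}$ converges weakly to a vector $w$ with $\|w\| \leq 1$. Suppose that (\ref{eqnrigid}) fails for this $w$ and every $\epsilon$. By continuity in $g$, it then fails for some $g$ supported in a compact subinterval of any given $V_\epsilon$.

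Fix $m$ with $\pi/(2h_m) \leq \epsilon_0$ and $h_m \geq 2/c^2$. Moving toward $u$, choose an $m$-chain in $(a,t)$ in which every $g_k$ violates (\ref{eqnrigid}) and every $f_l$ belongs to the subsequence. Put $w_l = L_s(f_l)^* J_t f_l$. By weak convergence, we can choose the $f_l$ so that
\[
| \la w_l - w, w_{l'} - w \ra | \leq c^2 \qquad (l \neq l').
\]
Let $\overline{w}_k = r_k^{-1} \sum_l y_{kl} w_l$. This is a convex combination whose weights are at most $1/h_m$, and $\|w_l - w\| \leq 2$. Therefore
\begin{equation} \label{eqnaverage}
\| \overline{w}_k - w \|^2 \leq c^2 + \frac{4}{h_m} \leq 4c^2 .
\end{equation}

For any signs $\varepsilon_k$ and $\varepsilon_l'$, the vectors $\varepsilon_l' f_l$ and $\varepsilon_k g_k$ again form a chain. Its operator $y$ satisfies (\ref{eqnuniform}) by Lemma \ref{lemchain}. As $\rho_t(\hat{y}) J_t = J_t y$, we get $\|\rho_s(\hat{y}) J_t - J_t y\| \leq c$. Here
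\[
\rho_s(\hat{y}) = \sum_{k,l} \varepsilon_k \varepsilon_l'\, y_{kl}\, L_s(g_k) L_s(f_l)^* .
\]
Apply $\rho_s(\hat{y}) J_t - J_t y$ to the unit vector $m^{-1/2} \sum_l \varepsilon_l' f_l$, and average over the signs $\varepsilon'$. The result is
\[
\Big\| m^{-1/2} \sum_k \varepsilon_k r_k \big( L_s(g_k) \overline{w}_k - J_t g_k \big) \Big\| \leq c .
\]
Squaring and averaging over the signs $\varepsilon$ gives
\[
\frac{1}{m} \sum_k r_k^2\, \| L_s(g_k) \overline{w}_k - J_t g_k \|^2 \leq c^2 .
\]
Since $r_k \geq \frac12$, some $k$ has $\|L_s(g_k) \overline{w}_k - J_t g_k\| \leq 2c$. By (\ref{eqnaverage}), this $g_k$ satisfies (\ref{eqnrigid}), contrary to its choice.

\item \emph{There are $u \in I$ and $t_1 > t_2 > \cdots$ in $I$, tending to $u$, such that}
\begin{equation} \label{eqnconsistent}
\| J_{t_n} g - J_{t_1} g \| \leq 9c \qquad \text{\emph{for all unit vectors }} g \in L^2(u, t_n).
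\end{equation}

Fix $s \in I$. For each $t \in I$, apply step (2) to the left of the point $t$. We obtain a rational $a_t \in (a,t)$ and a vector $w^t$ with $\|J_t g - L_s(g) w^t\| \leq 4c$ for all unit vectors $g \in L^2(a_t, t)$. All the $w^t$ lie in the closed span of the range of the map
\[
(t,f) \longmapsto L_s(f)^* L_t(f) \zeta_0 .
\]
This map is continuous on $I \times L^2(0,1)$, so the span is separable. Hence there is an uncountable set $X \subset I$ on which $a_t$ is constant and the $w^t$ are within $c$ of one another. Only countably many points of $X$ are isolated from the right, so some $u \in X$ is the limit of a strictly decreasing sequence $t_n$ in $X$. As the common value of $a_t$ is less than $u$, (\ref{eqnconsistent}) follows from the triangle inequality.

\item Apply step (2) with $s = u$ and $t = t_1$, to the right of the point $u$, obtaining a vector $w$. Choose unit vectors $g_n \in L^2(u,t_n)$. By (\ref{eqnconsistent}), for all large $n$,
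\begin{equation} \label{eqnfinal}
\| J_{t_n} g_n - L_u(g_n) w \| \leq 13c .
\end{equation}
Let $\mathbf{s} \in A_\DD$ be the central element $\mathbf{s}(t) = t q_t$, and let $S = \rho_u(\mathbf{s})$. Since $\rho_{t_n}(\mathbf{s}) J_{t_n} = t_n J_{t_n}$, continuity gives $\|(S - u) J_{t_n} g_n\| \to 0$. Thus, for every $\epsilon > 0$,
\[
\| 1_{[0, u+\epsilon)}(S) J_{t_n} g_n \| \longrightarrow 1 .
\]
On the other hand, $L_u(g_n)$ is a contraction commuting with $S$. It satisfies $L_u(g_n)^* L_u(g_n) \leq k_n(S)$, where $k_n(t) = \|q_t g_n\|^2$ is continuous and vanishes on $[0,u]$. Hence $L_u(g_n) 1_{[0,u]}(S) = 0$, and
\[
\| 1_{[0,u+\epsilon)}(S) L_u(g_n) w \| \leq \| 1_{(u,u+\epsilon)}(S) w \| .
\]
With (\ref{eqnfinal}) this gives $\|1_{(u,u+\epsilon)}(S) w\| \geq 1 - 13c = 7/20$ for every $\epsilon > 0$. But these spectral projections decrease strongly to zero as $\epsilon \to 0$. \qedhere
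\end{enumerate}
\end{proof}

\begin{remark}
By Theorem \ref{thmCstar}, the restriction of $\phi$ to $A_D$ has a continuous unital dilation for every separable $D$. The obstruction in Theorem \ref{thmnodilation} is therefore invisible on these subalgebras. Tameness is sufficient for a continuous dilation to exist, but we have not characterized the semigroups on nonseparable C$^*$-algebras which have one.
\end{remark}

\backmatter

\end{document}
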